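\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\GL}{\operatorname{GL}}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{mainlem}{Main Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{examp}{Example}

\begin{document}

\begin{center}
\textbf{\Large Cohomological rigidity of generalized Hantzsche-Wendt manifolds among flat manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\parbox{12.2cm}{\footnotesize \textbf{Abstract:}
A generalized Hantzsche-Wendt manifold is a closed flat $n$-manifold $M$, orientable or not, with holonomy group $(\Z_2)^{n-1}$. Its holonomy representation is described by one odd number $r\le n$, and $r=n$ in the orientable case. We prove that for $r\ge5$ the ring $H^*(M,\F_2)$ determines $M$ among all closed flat manifolds. For $r=3$ the ring together with the first Stiefel-Whitney class determines $M$, and the ring alone suffices for all such $M$ only when $n=4$. For $r=1$ even the Steenrod squares do not suffice, in any dimension $n\ge3$. This answers a question of G\c{a}sior and Szczepa\'nski.}
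\end{center}

\noindent\textbf{MSC:} 20H15, 53C29, 57R19, 57S17\\
\textbf{Keywords:} Hantzsche-Wendt manifold, flat manifold, cohomological rigidity

\section{Introduction}

Let $M$ be a flat manifold of dimension $n$, that is, a closed connected Riemannian manifold locally isometric to $\R^n$. By Bieberbach's theorems \cite{Ch}, the group $\Gamma=\pi_1(M)$ determines $M$ up to affine diffeomorphism, and its translations form a lattice of finite index:
\[
0\to\Z^n\to\Gamma\to G\to 1 .
\]
The finite group $G$ is the holonomy group of $M$. Its faithful action on $\Z^n$ by conjugation is the holonomy representation.

We call $M$ a \emph{generalized Hantzsche-Wendt manifold} (\emph{GHW-manifold}) if $G\cong(\Z_2)^{n-1}$. The orientable ones are the \emph{Hantzsche-Wendt manifolds} (\emph{HW-manifolds}). Rossetti and Szczepa\'nski \cite[Theorem 3.1]{RS} proved that the holonomy representation of a GHW-manifold is diagonal in some basis of $\Z^n$. So its image is
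\[
\Big\{\operatorname{diag}(\epsilon_1,\dots,\epsilon_n)\ \Big|\ \epsilon_i=\pm1,\ \prod_{i\in R}\epsilon_i=1\Big\}
\]
for a subset $R$ of $[n]=\{1,\dots,n\}$. The number $r=|R|$ is odd, because $\Gamma$ is torsion free and so $-I\notin G$. We say that $M$ has \emph{type} $(n,r)$. Every odd $r\le n$ occurs \cite[Section 5]{RS}. The manifold is orientable exactly when $r=n$. Its first Betti number is $1$ for $r=1$ and $0$ for $r\ge3$.

All cohomology below has coefficients in $\F_2$.

\begin{defin}
A flat manifold $M$ is \emph{rigid} if every flat manifold $N$ that admits an isomorphism of graded rings $\varphi:H^*(M)\to H^*(N)$ is affinely diffeomorphic to $M$. It is \emph{$\Sq$-rigid} if this conclusion holds whenever $\varphi$ also commutes with the Steenrod squares.
\end{defin}

Nothing is assumed here about the holonomy or the orientability of $N$. The closest earlier results compare two members of one family. Kamishima and Masuda \cite{KM} showed that the ring distinguishes real Bott manifolds from each other, and Popko and Szczepa\'nski \cite{PS} showed that it distinguishes HW-manifolds from each other. We prove the following.

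\begin{mainthm}
Let $n\ge3$.
\begin{enumerate}
\item[(A)] Every GHW-manifold of type $(n,r)$ with $r\ge5$ is rigid, and every $\varphi$ agrees on $H^1$ with the map induced by an affine diffeomorphism. The manifolds of type $(4,3)$ are also rigid.
\item[(B)] Every GHW-manifold with first Betti number zero is $\Sq$-rigid. It is enough that $\varphi$ preserves the first Stiefel-Whitney class.
\item[(C)] Neither statement extends to any other type.
\begin{itemize}
\item For each $n\ge5$ there are two non-homeomorphic manifolds of type $(n,3)$ with isomorphic cohomology rings.
\item For each $n\ge4$ there are two non-homeomorphic manifolds of type $(n,1)$ whose cohomology rings are isomorphic over the Steenrod algebra.
\item The HW-manifold of dimension three has the same ring as a manifold of type $(3,1)$, and the latter is not $\Sq$-rigid.
\end{itemize}
\end{enumerate}
\end{mainthm}

Parts (A) and (B) contain the theorem of \cite{PS} and enlarge both the class of manifolds $M$ and the class of competitors $N$. In particular, an HW-manifold is determined by its ring among all flat manifolds if and only if its dimension is not three. G\c{a}sior and Szczepa\'nski \cite[Section 4]{GS} asked whether the ring distinguishes GHW-manifolds from each other. By (C), the answer is negative in every dimension $n\ge3$.

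As in \cite{PS}, we view $M$ as a quotient of a torus and study the products of two linear forms in the image $W$ of the transgression; see also \cite{CMR}. We first show that any flat manifold with the ring of $M$ comes from a basis of $W$ consisting of such products. This uses the inclusion $\Sq^1W\subset H^1\cdot W$, the ``Bockstein closed'' condition studied for finite $2$-groups in \cite{PY}. We then control these bases by means of linear syzygies, and separate them by Stiefel-Whitney classes and self-intersections.

The paper is organized as follows. Section 2 derives (A) for $r\ge5$, and (B), from Proposition \ref{reduction} and the Main Lemma. These are proved in Sections 3 and 4. Section 5 contains the examples for (C) and treats the type $(4,3)$. Standard facts on regular sequences and Koszul homology can be found in \cite{BH}.

\section{Proof of the Main Theorem}

Let $V$ be a finite-dimensional vector space over $\F_2$, and let $S=\bigoplus S_d=H^*(V)$ be the polynomial ring on $V^*$. A form $q\in S_2$ is \emph{split} if $q=\alpha\beta$ with $\alpha,\beta\in V^*$. Its \emph{character} is $\chi(q)=\alpha+\beta$. (If $q=0$, the factors are part of the data.) We have
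\begin{equation}\label{split}
\Sq^1q=\chi(q)\,q,\qquad
q(v)=\begin{cases}\alpha(v)&\text{if }\chi(q)(v)=0,\\ 0&\text{if }\chi(q)(v)=1.\end{cases}
\end{equation}

A \emph{system} on $V$ is a list $\theta=(\theta_1,\dots,\theta_n)$ of split forms $\theta_i=\alpha_i\beta_i$ with no common zero in $V\setminus\{0\}$. We put $\chi_i=\chi(\theta_i)$ and let $W$ be the span of the $\theta_i$. Over $\overline{\F}_2$, the zero set of any subfamily is a union of linear subspaces defined over $\F_2$. So a system has no nontrivial zero over $\overline{\F}_2$ either.

Let $T^n$ be the product of the circles $\xi_i^2+\eta_i^2=1$, and let $v\in V$ act by
\[
(\xi_i,\eta_i)\mapsto\big((-1)^{\alpha_i(v)}\xi_i,\ (-1)^{\beta_i(v)}\eta_i\big).
\]
The element $v$ has a fixed point on the $i$-th circle exactly when $\theta_i(v)=0$. Hence $M(\theta)=T^n/V$ is a flat manifold. Write $L_\alpha$ for the real line bundle associated with $\alpha\in V^*$. The tangent bundle is $\bigoplus L_{\chi_i}$, so
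\begin{equation}\label{sw}
w(M(\theta))=\prod_i(1+\chi_i).
\end{equation}

The spectral sequence of the covering has $E_2=S\otimes\Lambda(u_1,\dots,u_n)$. Here $d_2u_i=\theta_i$, the Euler class of $L_{\alpha_i}\oplus L_{\beta_i}$. Thus $W$ is the kernel of $S_2\to H^2(M(\theta))$. Let $Z=\ker(V^*\otimes W\to S_3)$ be the space of \emph{linear syzygies}. If the $\theta_i$ are linearly independent, then $d_2$ is injective on $E_2^{0,1}$ and $E_2^{0,2}$, so
\begin{equation}\label{low}
H^1(M(\theta))=V^*,\qquad \dim H^2(M(\theta))=\dim S_2/W+\dim Z .
\end{equation}

\begin{prop}[cf. {\cite[Proposition 1]{PS}}]\label{present}
Let $N$ be a flat $n$-manifold and $K\cong\Z^n$ a normal subgroup of $\pi_1(N)$. Suppose that $V=\pi_1(N)/K$ is an elementary abelian $2$-group acting diagonally on $K$. Then $N$ is affinely diffeomorphic to $M(\theta)$ for a system $\theta$ on $V$.
\end{prop}

\begin{proof}
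Being normal and abelian, $K$ consists of translations. The group $V$ acts freely on $\R^n/K=(\R/\Z)^n$, separately on each factor and by isometries of that factor. An elementary abelian $2$-subgroup of $\operatorname{O}(2)$ is conjugate to a diagonal one.
\end{proof}

So a GHW-manifold of type $(n,r)$ is $M(\theta)$ for a \emph{GHW-system}. By this we mean that $\dim V=n-1$ and the $\chi_i$ span $V^*$. Their only linear relation is $\sum_{i\in R}\chi_i=0$. Since $r$ is odd,
\begin{equation}\label{even}
\sum_{i\in Y}\chi_i\ne0\quad\text{for every nonempty $Y\subset[n]$ of even size.}
\end{equation}
In particular the $\chi_i$ are distinct. They are nonzero if $r\ge3$.

A system with $\dim V=n\ge1$ will be called a \emph{Bott system}. Part (b) of the next lemma is well known \cite{KM,MP}.

\begin{lem}\label{bott}
\begin{enumerate}
\item[(a)] If $m$ forms of a system vanish on a subspace $V'$, then $\dim V'\le n-m$. If equality holds and $m<n$, the other forms restrict to a Bott system on $V'$.
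\item[(b)] A Bott system is a regular sequence, so it has no linear syzygies and $H^*(M(\theta))=S/(\theta_1,\dots,\theta_n)$. One of its characters is zero.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The $n-m$ remaining forms $\alpha_i$ have no common zero in $V'\setminus\{0\}$.

(b) The $\theta_i$ are a system of parameters of $S$, hence a regular sequence, and the Gysin sequences give the ring. Any choice of one factor from each $\theta_i$ is a basis of $V^*$. So if $\beta_i=\sum_jB_{ij}\alpha_j$, all principal minors of $B$ equal $1$. Draw an arc $i\to j$ when $i\ne j$ and $B_{ij}=1$. A shortest directed cycle would give a principal minor $1+1=0$. Hence some $i$ has no outgoing arc, and then $\beta_i=\alpha_i$.
\end{proof}

\begin{lem}\label{basic}
Let $\theta$ be a GHW-system with $r\ge3$.
\begin{enumerate}
\item[(a)] The $\theta_i$ are linearly independent, and no linear form divides three of them.
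\item[(b)] If a linear form $p$ divides $\theta_1$ and $\theta_2$, then $\theta_3,\dots,\theta_n$ restrict to a Bott system on $\ker p$, and $p=\chi_j$ for exactly one $j\ge3$.
\item[(c)] If two nonzero split forms have different characters and a split sum, they have a common linear factor.
\end{enumerate}
\end{lem}

\begin{proof}
If the $\theta_i$ were dependent, $n-1$ of them would be a Bott system, and some $\chi_i$ would vanish. The rest of (a), and (b), follow from Lemma \ref{bott} applied to a hyperplane.

For (c), let $q+q'=q''$, with characters $\chi,\chi',\chi''$. By \eqref{split}, $(\chi+\chi'')q=(\chi'+\chi'')q'$. The two linear coefficients are different, so neither is zero. Hence $q$ and $q'$ are not coprime.
\end{proof}

The next result reduces the problem to algebra.

\begin{prop}\label{reduction}
Let $\theta$ be a system of linearly independent forms, $N$ any flat manifold, and $\varphi:H^*(M(\theta))\to H^*(N)$ an isomorphism of graded rings. Then $W$ has a basis $\theta'$ of split forms such that $N$ is affinely diffeomorphic to $M(\theta')$, in such a way that $\varphi$ becomes the identity on $H^1=V^*$.
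\end{prop}

A nonzero split element of $W$ other than $\theta_1,\dots,\theta_n$ will be called an \emph{extra form}.

\begin{mainlem}
Let $\theta$ be a GHW-system with $r\ge3$.
\begin{enumerate}
\item If $r\ge5$, there is at most one extra form. If it exists, it is $\theta_i+\theta_j$, where $\theta_i$ and $\theta_j$ have a common linear factor.
\item If $\theta'$ is a basis of $W$ consisting of split forms and $\sum\chi(\theta_i')=\sum\chi_i$, then $\theta'$ is a permutation of $\theta$.
\end{enumerate}
\end{mainlem}

For $r=n$, part 1 is contained in the Main Lemma of \cite{PS}.

\begin{proof}[Proof of (B), and of (A) for $r\ge5$]
Let $M=M(\theta)$. By Proposition \ref{reduction} we may assume that $N=M(\theta')$ and that $\varphi$ is a map of $S$-algebras. It suffices to show that $\theta'$ is a permutation of $\theta$, since a permutation of coordinates then gives an affine diffeomorphism inducing the identity on $V^*$.

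If $\varphi$ commutes with the Steenrod squares, it preserves $w_1$ by Wu's formula. So (B) follows from \eqref{sw} and part 2 of the Main Lemma.

Now let $r\ge5$, and suppose that $\theta'$ is not a permutation of $\theta$. By part 1, after renumbering,
\[
\theta=(pa,\ pb,\ \theta_3,\dots,\theta_n),\qquad\theta'=(p(a+b),\ pb,\ \theta_3,\dots,\theta_n).
\]
Take $\alpha_1=\alpha_2=p$ in both systems. The subset $\{\eta_1=\eta_2=0,\ \xi_1=\xi_2\}$ of $T^n$ is invariant under both actions. In both cases its quotient is the manifold $B=T^{n-2}/\ker p$ of the Bott system in Lemma \ref{basic}(b). Its normal bundle is $L_a\oplus L_b$ in $M$ and $L_{a+b}\oplus L_b$ in $N$. Let $z\in H^2(M)$ and $z'\in H^2(N)$ be the classes dual to $B$, and put $c=\varphi(z)+z'$.

For $f\in S_{n-2}$ we have $\langle zf,[M]\rangle=\langle f,[B]\rangle=\langle z'f,[N]\rangle$. Hence $c\cdot S_{n-2}=0$. For $f\in S_{n-4}$, the formulas of Wu and Cartan, applied to $\Sq^2(cf)$ and $\Sq^1(c\Sq^1f)$ in $N$, give
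\[
c^2f=c\big((w_1^2+w_2)f+w_1\Sq^1f+\Sq^2f\big).
\]
The right side is zero by \eqref{sw}. Therefore
\[
0=\langle z^2f,[M]\rangle+\langle z'^2f,[N]\rangle=\langle(ab+(a+b)b)f,[B]\rangle=\langle b^2f,[B]\rangle .
\]
Since $S\to H^*(B)$ is onto, Poincar\'e duality gives $b^2=0$ in $H^*(B)$.

Thus $b^2=\sum_{j\in J}\theta_j$ on $\ker p$ for some $J\subset\{3,\dots,n\}$. The set $J$ is nonempty, because $b\ne0$ and $b+p=\chi_2\ne0$. Applying $\Sq^1$ gives $\sum_J\chi_j\theta_j=0$ on $\ker p$. By Lemma \ref{bott}(b), $\chi_j=p$ for all $j\in J$. Hence $J=\{j\}$ and $\theta_j=b(b+p)$. But then $\theta_2+\theta_j=b^2$ is a second extra form, contrary to the Main Lemma.
\end{proof}

\section{Properties of flat manifolds with a given cohomology ring}

We need three known facts.
\begin{itemize}
\item The kernel of $\GL(m,\Z)\to\GL(m,\Z/4)$ is torsion free (Minkowski; see \cite[Lemma 1]{Se}).
\item A finite $2$-subgroup of $\GL(m,\Q)$ is conjugate to a group of signed permutation matrices \cite[\S1.4 and Theorem $1'$]{Se}.
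\item A $2$-group acting faithfully on $d$ points has abelianization of order at most $2^{d/2}$ \cite{KP}.
\end{itemize}
By the last two, $|P^{\rm ab}|\le2^m$ for every finite $2$-subgroup $P\subset\GL(m,\Q)$.

\begin{lem}\label{four}
Let $K$ be the fundamental group of a flat $n$-manifold. Let $f:K\to Q$ be an epimorphism onto an abelian group with $4Q=0$ and $|Q|\ge4^n$. Then $K\cong\Z^n$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the lattice and $P$ the holonomy group. Assume first that $P$ is a $2$-group. Let $\Lambda^+$ be the sublattice of invariants and $m$ the rank of $\Lambda/\Lambda^+$. The group $P$ acts faithfully on this quotient, so $|P^{\rm ab}|\le2^m$.

Filter $\Lambda/\Lambda^+$ by submodules whose successive quotients $\Lambda_j$ are torsion free and irreducible over $\Q$. The image of $P$ in $\GL(\Lambda_j)$ is nontrivial, so it has a central involution, which must be $-I$. Hence the group of coinvariants $(\Lambda_j)_P$ is a quotient of $\Lambda_j/2\Lambda_j$. This gives
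\[
4^n\le|Q|\le|f(\Lambda^+)|\cdot\prod_j|(\Lambda_j)_P|\cdot|P^{\rm ab}|\le4^{n-m}\cdot2^m\cdot2^m=4^n .
\]
So $\Lambda^+\cap\ker f=4\Lambda^+$, $|P^{\rm ab}|=2^m$, and $P$ acts trivially on each $\Lambda_j/2\Lambda_j$.

Squares in $P$ then act trivially on $\Lambda_j/4\Lambda_j$, and hence on $\Lambda_j$. Thus each $\Lambda_j$ has rank one, and $P=\{\pm1\}^m$. If $m>0$, choose $g\in K$ acting as $-I$ on $\Lambda/\Lambda^+$. The translation $g^2$ commutes with $g$, so it lies in $\Lambda^+$. Since $f(g^4)=0$, we have $g^2=\lambda^2$ for some $\lambda\in\Lambda^+$. Then $g\lambda^{-1}$ has order two, which is impossible. So $P=1$.

In general, the preimage in $K$ of a Sylow $2$-subgroup of $P$ has odd index, so it maps onto $Q$. By the first case this preimage is $\Lambda$. Hence $f$ induces an isomorphism $\Lambda/4\Lambda\to Q$. So $P$ acts trivially on $\Lambda/4\Lambda$, and $P=1$.
\end{proof}

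\begin{proof}[Proof of Proposition \ref{reduction}]
The top degree of the ring shows that $\dim N=n$. Put $\Pi=\Pi_1=\pi_1(N)$ and $\Pi_{i+1}=\Pi_i^2[\Pi,\Pi_i]$. Use $\varphi$ to identify $\Pi/\Pi_2$ with $V$. For $i\ge2$, the five-term exact sequence shows that transgression is an isomorphism
\begin{equation}\label{five}
\operatorname{Hom}(\Pi_i/\Pi_{i+1},\F_2)\cong\ker\big(H^2(\Pi/\Pi_i)\to H^2(\Pi)\big).
\end{equation}
For $i=2$ the right side is $W$. So $|\Pi_2/\Pi_3|=2^n$, and the spectral sequence of the central extension $\Pi/\Pi_3\to V$ has $E_2=S\otimes\F_2[u_1,\dots,u_n]$ with $d_2u_i=\theta_i$.

The classes $u_i^2$ survive, because $d_3(u_i^2)=\Sq^1\theta_i=\chi_i\theta_i$ is zero in $E_3^{3,0}$. Also $E_\infty^{2,0}=S_2/W$ and $E_\infty^{1,1}=Z$. By \eqref{low},
\[
\dim H^2(\Pi/\Pi_3)\ge n+\dim H^2(M(\theta))=n+\dim H^2(\Pi).
\]
Now \eqref{five} gives $|\Pi_3/\Pi_4|\ge2^n$, so $|\Pi_2/\Pi_4|\ge4^n$.

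The group $\Pi_2/\Pi_4$ has exponent dividing four. It is abelian, because $\Pi_2$ is generated by squares and $[g^2,h]\equiv[g,h]^2\equiv1$ modulo $\Pi_4$ for $g\in\Pi$, $h\in\Pi_2$. By Lemma \ref{four}, $K=\Pi_2$ is free abelian of rank $n$.

Comparing indices gives $\Pi_3=2K$, so $V$ acts trivially on $K/2K$. The operators $(1+v)/2$, $v\in V$, are therefore commuting idempotents of $K$, and $V$ acts diagonally. By Proposition \ref{present}, $N=M(\theta')$ for a system $\theta'$ on $V$. Its $n$ forms span the kernel of $S_2\to H^2(N)$, which is $W$.
\end{proof}

\section{Proof of the Main Lemma}

In this section $\theta$ is a GHW-system with $r\ge3$. An extra form can be written as $\theta_0=\alpha_0\beta_0=\sum_{j\in J}\theta_j$ with $|J|\ge2$. We call $J$ its \emph{support} and put $\chi_0=\chi(\theta_0)$. By \eqref{split},
\begin{equation}\label{syz}
\sum_{j\in J}(\chi_j+\chi_0)\,\theta_j=0 .
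\end{equation}
This linear syzygy is nonzero, since the $\chi_j$ are distinct.

\begin{lem}\label{short}
If $|R\setminus J|\ge3$, then $|J|=2$.
\end{lem}

\begin{proof}
Put $J^+=J\cup\{0\}$ and $m=|J^+|$. Let $E\subset V^*$ be the span of all $\alpha_j,\beta_j$ with $j\in J^+$, and let $E^\perp\subset V$ be its annihilator. These linear forms embed $\overline V=V/E^\perp$ in $\F_2^{2m}$. The image is totally singular for a nondegenerate quadratic form, because $\sum_{J^+}\alpha_j\beta_j=0$. So $\dim E\le m$.

\emph{Step 1.} Call a subspace of $V$ \emph{large} if it has dimension $n-|J|$ and all $\theta_j$, $j\in J$, vanish on it. By Lemma \ref{bott}(a) no greater dimension is possible, so a large subspace contains $E^\perp$. Large subspaces exist: by \eqref{syz} the $\theta_j$, $j\in J$, are not a regular sequence, so their zero set has a component of codimension less than $|J|$. By Lemma \ref{bott}, on each large subspace some $\chi_l$ with $l\in[n]\setminus J$ vanishes. This $l$ belongs to
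\[
L=\{l\in[n]\setminus J\mid\chi_l\in E\}.
\]

The linear relations among $\chi_0,\dots,\chi_n$ form a space of dimension two. Let $d$ be the dimension of the subspace of those supported in $J^+\cup L$. Then
\[
d\ge m+|L|-\dim E\ge|L|\ge1 .
\]
If $d=2$, then $R\subset J\cup L$ and $|R\setminus J|\le|L|\le2$, contrary to the hypothesis. Hence $d=1$, $\dim E=m$ and $L=\{l\}$. So one nonzero form $\mu=\chi_l\in E$ vanishes on all large subspaces. In terms of $\overline V$ this says:
\begin{enumerate}
\item[$(*)$] a subspace of $\overline V$ on which all $\theta_j$, $j\in J$, vanish has dimension at most two, and if its dimension is two then $\mu$ vanishes on it.
\end{enumerate}

\emph{Step 2.} Choose a maximal independent family $\alpha_j$, $j\in J_1\subset J^+$. Suppose that $v\in\overline V$ is killed by these forms and by the $\beta_j$ with $j\in J^+\setminus J_1$. Polarizing $\sum\alpha_j\beta_j=0$ gives $\sum_{J_1}\beta_j(v)\alpha_j=0$, so $v=0$. Thus, after interchanging some $\alpha_j$ and $\beta_j$, the $\alpha_j$, $j\in J^+$, are a basis of $E$. Let $e_j$ be the dual basis of $\overline V$.

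The identity $\sum\alpha_j\beta_j=0$ now says that there is a simple graph on $J^+$ such that $\beta_j$ is the sum of the $\alpha_i$ over the neighbours $i$ of $j$. So $\chi_j$ is the corresponding sum over $j$ and its neighbours. The graph is not complete, since the $\chi_j$, $j\in J$, are distinct.

\emph{Step 3.} Let $U$ be the set of vertices adjacent to all others. By $(*)$, no three vertices are pairwise non-adjacent, and $\mu(e_i)=0$ for $i\notin U$. Choose $u\in U$ with $\mu(e_u)=1$.

Let $i,j$ be non-adjacent and let $k\ne u$ be adjacent to both. The forms $\beta_i,\beta_j,\beta_k,\beta_u$ vanish on $e_i+e_j$ and on $e_i+e_k+e_u$. So $(*)$ applies to the span of these two vectors and gives $\mu(e_k)=1$. It follows that the common neighbours of $i$ and $j$ are exactly the elements of $U$, and that $\mu=\sum_{k\in U}\alpha_k$.

Hence $J^+\setminus U$ is a union of two nonempty cliques with no edges between them. The $\chi_j$, $j\in J^+$, take exactly three values, one on $U$ and one on each clique. The sum of these values is $\mu=\chi_l$. If $|J|\ge3$, all three are attained on $J$, which contradicts \eqref{even}.
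\end{proof}

The next lemma is a special case of the Main Lemma of \cite{PS}. We give a short proof. The use of two complementary graphs comes from that paper.

\begin{lem}\label{long}
If $r=n\ge5$, the support of an extra form has at most $n-3$ elements.
\end{lem}

\begin{proof}
Define $v_i\in V$ by $\chi_j(v_i)=1+\delta_{ij}$. The $v_i$ span $V$ and have sum zero. By \eqref{split} and the definition of a system, $\theta_j(v_i)=\delta_{ij}$. In particular $\alpha_j(v_j)=1$.

For distinct $i,k,j$ put $c_j(i,k)=\alpha_j(v_i+v_k)$. At the nonzero vector $v_i+v_k+v_j$ the form $\theta_j$ has the value $1+c_j(i,k)$, and similarly for $\theta_i$ and $\theta_k$. All other forms vanish there. Hence
\begin{equation}\label{triple}
c_i(k,j)=c_k(i,j)=1\quad\Longrightarrow\quad\alpha_j(v_i)=\alpha_j(v_k).
\end{equation}

Suppose that $|J|\ge n-2$. We have $\alpha_0(v_i)\beta_0(v_i)=1$ exactly for $i\in J$, and a linear form equals $1$ at an even number of the $v_i$. As $n$ is odd, there are two possibilities:
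\[
J=[n]\setminus\{j\},\ \ \theta_0=\chi_j^2\qquad\text{or}\qquad J=[n]\setminus\{j,l\},\ \ \theta_0=\chi_j\chi_l .
\]
In both, evaluating $\theta_0$ at $v_i+v_k+v_j$ gives $c_i(k,j)=c_k(i,j)$ for distinct $i,k\in J$. Let $G_j$ be the graph on $J$ in which $i,k$ are adjacent when this value is $1$. By \eqref{triple}, the function $i\mapsto\alpha_j(v_i)$ is constant on each component of $G_j$.

In the first case the degree of $i$ is, modulo two,
\[
\sum_{k\ne i,j}\alpha_i(v_k+v_j)=\alpha_i\Big(\sum_{k\ne i}v_k\Big)=\alpha_i(v_i)=1 .
\]
So all components have even size. Then $\alpha_j(v_j)=\sum_{i\in J}\alpha_j(v_i)=0$, a contradiction.

In the second case, evaluating $\theta_0$ at $v_i+v_j+v_l$ gives $c_i(j,l)=1$ for $i\in J$. So $c_i(k,j)+c_i(k,l)=1$, and the graphs $G_j$ and $G_l$ are complementary. One of them, say $G_j$, is connected. Then one of $\alpha_j,\beta_j$ equals $1$ at all $v_i$ with $i\ne l$, so it is $\chi_l$. Thus $\theta_j=\chi_l(\chi_l+\chi_j)$. Now $\theta_0+\theta_j=\chi_l^2$ is an extra form with support $[n]\setminus\{l\}$, which the first case excludes.
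\end{proof}

\begin{proof}[Proof of part 1 of the Main Lemma]
We first pass to an HW-system; compare \cite[Corollary 3.4]{RS}. If $j\notin R$, the $\chi_i$ with $i\ne j$ span a hyperplane of $V^*$ that does not contain $\chi_j$. So a factor of $\theta_j$, say $\beta_j$, lies outside this hyperplane. The $\theta_i$, $i\ne j$, restrict to a GHW-system on $\ker\beta_j$ with the same set $R$. Repeating this, we find a subspace on which the $\theta_j$, $j\notin R$, vanish and the $\theta_j$, $j\in R$, are a system of type $(r,r)$.

Let $J$ be the support of an extra form. If $|R\setminus J|\le2$, its restriction to this subspace is an extra form with support $J\cap R$, contrary to Lemma \ref{long}. So $|J|=2$ by Lemma \ref{short}, and the two forms have a common factor $p$ by Lemma \ref{basic}(c).

Suppose that a second extra form has support $J'$ and common factor $p'$. If $J\cap J'=\emptyset$, four forms vanish on $\ker p\cap\ker p'$. This space has dimension at least $n-3$, contrary to Lemma \ref{bott}(a). If $J\cap J'=\{i\}$, then $p\ne p'$ by Lemma \ref{basic}(a), so $\theta_i=pp'$ and $\chi_i=p+p'$. By Lemma \ref{basic}(b) this is a relation among three of the characters, contrary to $r\ge5$.
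\end{proof}

For part 2 we need two more lemmas.

\begin{lem}\label{newchar}
The character of an extra form is different from $\chi_1,\dots,\chi_n$.
\end{lem}

\begin{proof}
Suppose that $\chi_0=\chi_i$. Then $\theta_0+\theta_i=(\alpha_0+\alpha_i)(\alpha_0+\alpha_i+\chi_i)$ is also an extra form with this character. So we may assume that $i\notin J$.

If $j\in J\cap R$, there is $v$ with $\chi_l(v)=1$ for all $l\in[n]\setminus\{j\}$. Among $\theta_1,\dots,\theta_n$ exactly $\theta_j$ is nonzero at $v$, so $\theta_0(v)=1$. This contradicts $\chi_0(v)=1$. Hence $J\cap R=\emptyset$.

By Lemma \ref{short} we may take $J=\{1,2\}$. By Lemma \ref{basic}, $\theta_1$ and $\theta_2$ have a common factor $\chi_j$ with $j\ge3$. Then $\chi_i=\chi_0=\chi_1+\chi_2+\chi_j$, contrary to \eqref{even}.
\end{proof}

\begin{lem}\label{twosyz}
Any two linearly independent elements of $Z$ lie in $V^*\otimes W_0$ for some subspace $W_0\subset W$ of dimension at most three.
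\end{lem}

\begin{proof}
We may extend scalars to $\overline{\F}_2$. Choose a basis $q_0,\dots,q_{n-1}$ of $W$ such that $q_1,\dots,q_{n-1}$ is a regular sequence, and let $W'$ be the span of this sequence. Write the two syzygies as $\sum a_i\otimes q_i$ and $\sum b_i\otimes q_i$. Since $W'$ has no linear syzygies, $a_0$ and $b_0$ are independent.

We have $\sum_{i\ge1}(b_0a_i+a_0b_i)q_i=0$. By regularity, each coefficient $b_0a_i+a_0b_i$ lies in $W'$. It also vanishes on the subspace $\{a_0=b_0=0\}$, of dimension $n-3$. The restriction of $W'$ to this subspace has no nontrivial zero, so it has dimension at least $n-3$. Therefore the coefficients span a space of dimension at most two.

After a change of basis in $W'$ we have $b_0a_i=a_0b_i$ for $i\ge3$. This means that $(a_i,b_i)=\lambda_i(a_0,b_0)$ for scalars $\lambda_i$. Take $W_0=\langle q_1,\ q_2,\ q_0+\sum_{i\ge3}\lambda_iq_i\rangle$.
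\end{proof}

\begin{proof}[Proof of part 2 of the Main Lemma]
If $\theta'$ contains exactly one extra form, the two sums of characters differ by Lemma \ref{newchar}. Suppose that it contains at least two.

\emph{Step 1. The supports of any two extra forms have a union of size three.} For an extra form $e$ with support $J$, let $z_e\in Z$ be the syzygy \eqref{syz}. Let $W_e$ be the smallest subspace with $z_e\in V^*\otimes W_e$. By Lemma \ref{newchar} all coefficients of $z_e$ are nonzero. So $J$ is the set of indices that occur in elements of $W_e$, and $W_e$ determines $e$. By Lemma \ref{twosyz}, $\dim(W_e+W_{e'})\le3$ for $e\ne e'$. It remains to show that $W_e=\langle\theta_j\mid j\in J\rangle$.

Suppose not. Then $\sum_{j\in Y}(\chi_j+\chi(e))=0$ for some nonempty $Y\subset J$. By \eqref{even}, $|Y|$ is odd, and so $Y$ is unique. By Lemma \ref{newchar}, $|Y|\ge3$. The space $W_e$ consists of the sums of forms $\theta_j$, $j\in J$, with an even number of terms from $Y$. Its dimension is $|J|-1\le3$, so $|Y|=3$.

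If $|J|=3$, then $z_e$ has rank two, so the elements of $W_e$ have a common linear factor $p$. The three forms $\theta_j$, $j\in J$, are then congruent modulo $p$. They are nonzero modulo $p$ by Lemma \ref{basic}(a). So their characters are congruent modulo $p$ and two of them are equal, which is impossible.

If $|J|=4$, then $W_e$ has dimension three and contains only one of the $\theta_j$. Another extra form $e'$ has $W_{e'}\subset W_e$, so $W_{e'}$ is not the span of the forms in its support either. By what we have shown, $\dim W_{e'}=3$. Then $W_{e'}=W_e$ and $e'=e$, a contradiction.

\emph{Step 2.} Let $e,e'$ be two extra forms in $\theta'$. We may assume that $e=\theta_1+\theta_2$ and that the union of the two supports is $\{1,2,3\}$. Suppose that the support of a third extra form contains another index, say $4$. By Step 1 the three supports are then $\{1,2\}$, $\{2,3\}$, $\{2,4\}$, up to interchanging $1$ and $2$. So $\theta_2$ shares a factor with each of three other forms, contrary to Lemma \ref{basic}(a).

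Hence all extra forms lie in $\langle\theta_1,\theta_2,\theta_3\rangle$. So $\theta'$ consists of $\theta_4,\dots,\theta_n$ and a basis $e,e',e''$ of this space.

\emph{Step 3.} Let $p$ be the common factor of $\theta_1$ and $\theta_2$, so that $\chi(e)=\chi_1+\chi_2+p$. We have $e'=q+\theta_3$, where $q\in\{\theta_1,\theta_2,e\}$ is divisible by $p$. By Lemmas \ref{newchar} and \ref{basic}, $q$ and $\theta_3$ have a common factor $p'\ne p$. So $q=pp'$ and $\chi(e')=\chi_3+p$. Thus
\[
\chi(e)+\chi(e')=\chi_1+\chi_2+\chi_3 .
\]
The hypothesis now gives $\chi(e'')=0$. So $e''$ is extra too, and by symmetry $\chi(e)=\chi(e')=0$. Then $\theta_1$ is a sum of squares and $\chi_1=0$, a contradiction.
\end{proof}

\section{Examples}

We begin in dimension three. The cohomology rings of flat $3$-manifolds are well understood (see \cite[Section 6]{H}), and we include this case for completeness.

\begin{examp}
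On $V=\F_2^2$ consider the systems
\[
\big(xy,\ x(x+y),\ y(x+y)\big),\quad\big(x^2,\ xy,\ y(x+y)\big),\quad\big(x^2,\ y^2,\ x(x+y)\big).
\]
The three manifolds have first Betti numbers $0,1,2$. The first is the HW-manifold, and the second has type $(3,1)$. In each case $W=S_2$, so all products of classes of degree one vanish. By Poincar\'e duality the identity of $V^*$ extends to isomorphisms of the three rings. The only Steenrod square of positive degree that can be nonzero is $\Sq^1:H^2\to H^3$, which is multiplication by $w_1$. The last two manifolds both have $w_1=y$, so their rings are isomorphic over the Steenrod algebra.
\end{examp}

To distinguish the remaining examples we use the following observation. An isomorphism between the fundamental groups of two GHW-manifolds preserves the lattices. It permutes the coordinate axes, because the characters are distinct. By naturality of the transgression,
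\begin{equation}\label{iso}
\text{\parbox{11.5cm}{GHW-systems of homeomorphic manifolds differ only by a permutation and a linear change of variables.}}
\end{equation}

\begin{lem}\label{model}
Let $x,y,t\in V^*$ be linearly independent, and let $V$ act on $T^3$ through the pairs $(\alpha_i,\beta_i)=(x,y),\ (x+y,y),\ (x,t)$. Put $\mathcal H=H_V^*(T^3)$.
\begin{enumerate}
\item[(a)] If $\theta_1=xy$, $\theta_2=y(x+y)$, $\theta_3=xt$ extend to a GHW-system $\theta$, then $H^*(M(\theta))=\mathcal H/(\theta_4,\dots,\theta_n)$ as algebras over the Steenrod algebra.
\item[(b)] As an $S$-algebra, $\mathcal H$ is the quotient of $S[z_1,z_2]$, with $\deg z_i=2$, by the ideal generated by
\[
xy,\ \ y^2,\ \ xt,\ \ xz_1,\ \ yz_2,\ \ yz_1+tz_2,\ \ z_1z_2,\ \ z_1^2+ytz_1,\ \ z_2^2+x^2z_2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) The ideal $I=(\theta_1,\theta_2,\theta_3)=(xy,y^2,xt)$ has height two. The three forms are the maximal minors of
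\[
\begin{pmatrix}t&0&y\\x+y&x&0\end{pmatrix}.
\]
By the Hilbert-Burch theorem, the rows $\zeta_1,\zeta_2$ are a basis of their module of syzygies. The Koszul homology of $\theta_1,\theta_2,\theta_3$ vanishes above degree one, and $K_0=S/I$. The Koszul syzygies are $x\zeta_1$, $y\zeta_2$ and $(x+y)\zeta_1+t\zeta_2$, so
\[
K_1=(S\zeta_1\oplus S\zeta_2)/(x\zeta_1,\ y\zeta_2,\ y\zeta_1+t\zeta_2).
\]
Both modules have free resolutions of length two. For $K_1$ it is $0\to S\to S^3\to S^2$, taken from the Koszul complex. The spectral sequence gives an exact sequence of $S$-modules
\begin{equation}\label{ext}
0\to K_0\to\mathcal H\to K_1\to0 .
\end{equation}
So $\mathcal H$ is a Cohen-Macaulay module of dimension $\dim V-2=n-3$, supported on the zero set of $I$. The forms $\theta_4,\dots,\theta_n$ are a system of parameters for it, hence a regular sequence. They are the Euler classes of the remaining circles, and the Gysin sequences give (a).

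(b) Let $z_1,z_2\in\mathcal H$ be the classes dual to the disjoint invariant submanifolds
\[
Y_1=\{\eta_1=\eta_3=0,\ \xi_1=\xi_3\},\qquad Y_2=\{\xi_1=\xi_2=0,\ \eta_1=\eta_2\}.
\]
Their normal bundles are $L_y\oplus L_t$ and $L_x\oplus L_{x+y}$. The section $\xi_1$ trivializes $L_x$ on $Y_1$, and $\eta_1$ trivializes $L_y$ on $Y_2$. This gives all the relations involving $z_1,z_2$ except $yz_1=tz_2$.

The classes $yz_1$ and $tz_2$ are dual to $Y_1\cap\{\eta_2=0\}$ and $Y_2\cap\{\eta_3=0\}$. Each of these sets is a single orbit $V/V_0$, where $V_0=\ker x\cap\ker y$. Both meet the connected set $\{\xi_3=1\}$, which $V_0$ fixes pointwise. So the two inclusions of $V/V_0$ are equivariantly homotopic, and $yz_1=tz_2$.

The class $z_1$ is pulled back from the product of the first and third circles. In that torus, the two points with $\xi_1=1$, $\xi_3=\pm1$ have stabilizer $\ker x$. The class restricts to $yt\ne0$ at one of them and to $0$ at the other, so it does not come from $S$. It therefore represents the only nonzero linear syzygy of $\theta_1,\theta_3$, which is $\zeta_1$. In the same way, using $\ker y$, we see that $z_2$ represents $\zeta_2$.

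By \eqref{ext}, the algebra in (b) maps onto $\mathcal H$. As an $S$-module it is a quotient of $K_0\oplus K_1$. Comparing dimensions in each degree shows that the map is bijective.
\end{proof}

For $n\ge4$ let $V^*$ have the basis $x,y,x_4,\dots,x_n$. Put $t=x+x_n$ and
\[
\theta_1=xy,\qquad\theta_2=y(x+y),\qquad\theta_j=x_j(x_j+x_{j-1})\quad(5\le j\le n).
\]
Choose $\theta_3$ from $\{xt,\ x(t+y)\}$ and $\theta_4$ from $\{x_4^2,\ (x_4+y)^2,\ x_4(x_4+y)\}$. At a common zero we get in turn $y=0$, then $x_4=\dots=x_n=0$, then $x=0$. The characters span $V^*$, so every choice gives a GHW-system.

\begin{examp}[type $(n,1)$, $n\ge4$]
Take $\theta_3=xt$, and take $\theta_4=x_4^2$ or $\theta_4=(x_4+y)^2$. In both cases the characters are $x+y,\ x,\ x_n,\ 0,\ x_4,\dots,x_{n-1}$. Since $y^2=0$ in $\mathcal H$, Lemma \ref{model}(a) shows that the two rings are isomorphic over the Steenrod algebra.

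Each system contains exactly one square. It is the square of one of the characters in the first system, but not in the second. By \eqref{iso} the manifolds are not homeomorphic.
\end{examp}

\begin{examp}[type $(n,3)$, $n\ge5$]
Take $\theta_4=x_4(x_4+y)$, and take $\theta_3=xt$ or $\theta_3=x(t+y)$. In both cases $R=\{1,2,4\}$. The ideal in Lemma \ref{model}(b) does not change when $t$ is replaced by $t+y$. So the two $S$-algebras $\mathcal H$ are isomorphic, and by Lemma \ref{model}(a) so are the two cohomology rings.

In the first system every character divides one of the forms. In the second, the character $\chi_3=x_n+y$ divides none, because $n\ge5$. By \eqref{iso} the manifolds are not homeomorphic.
\end{examp}

This proves (C). The last example completes the proof of (A).

\begin{examp}[type $(4,3)$]
There are exactly two GHW-manifolds of dimension four with first Betti number zero \cite[table in Section 4]{RS}. Put $s=x_4$, $q=x(x+s)$ and $q'=x(x+s+y)$. The systems
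\[
\big(xy,\ y(x+y),\ q,\ s(s+y)\big),\qquad\big(y(x+y),\ q,\ q',\ s(s+y)\big)
\]
have type $(4,3)$. The first has two pairs of forms with a common factor and the second has one. By \eqref{iso} they give these two manifolds.

Both span $W=\langle y^2,\ xy,\ q,\ s(s+y)\rangle$. The nonzero split elements of $W$ are
\[
y^2,\quad xy,\quad y(x+y),\quad q,\quad q',\quad s(s+y).
\]
Indeed, of the other nine nonzero elements, four are congruent to $x^2+xs+s^2$ modulo $y$, one is $s^2+sy+y^2$, and four have the shape $ab+c^2$ with $a,b,c$ independent.

The space $S_2/W$ has the basis $x^2=xs$, $s^2=sy$. The substitution $s\mapsto s+y$ interchanges $q$ and $q'$, fixes the other four split forms, and acts trivially on $S_2/W$. Up to this substitution, a split basis of $W$ consists of $s(s+y)$ and one of the five triples below. The second row is computed from \eqref{sw}.
\[
\small
\begin{array}{c|c|c|c|c|c}
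&xy,\,y(x+y),\,q&y(x+y),\,q,\,q'&y^2,\,xy,\,q&y^2,\,y(x+y),\,q&y^2,\,q,\,q'\\ \hline
w_1^2+w_2&x^2+s^2&x^2&s^2&0&0
\end{array}
\]
On a closed $4$-manifold, $w_1^2+w_2$ is the unique class $\nu$ with $c^2=\nu c$ for all $c\in H^2$. So every ring isomorphism preserves it. Each of the first two values occurs only once in the table. By Proposition \ref{reduction}, both manifolds are rigid.
\end{examp}

\end{document}
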